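\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Mult}{{\rm Mult}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\cal O}}

\begin{document}

\title{The Fermat curve: the most symmetric $(d-3)$-spin curve of degree $d$, except for $d=4,6,9,77$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-singular plane curve of degree $d\geq 8$ in characteristic zero has at most $6d^2$ automorphisms, and only the Fermat curve has that many. We show that this bound does not need the plane. Let $X$ be any non-singular curve with a line bundle $L$ of degree $d\geq 4$ such that $L^{d-3}\cong K_X$. Then at most $6d^2$ automorphisms of $X$ preserve $L$, unless $d=4,6,9,77$, where the maximum is $168$, $360$, $648$, $39732$, respectively. Outside these four degrees, equality holds exactly for the Fermat curve and, when $d\equiv 8\pmod{16}$, for one further curve, which is not plane. As a consequence we find, for every $d\geq 4$, the largest order of a finite subgroup of the monodromy group of plane curves of degree $d$.
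\end{abstract}

\section{Introduction}

By a theorem of Hurwitz, a curve of genus $g\geq 2$ in characteristic zero has at most $84(g-1)$ automorphisms. Much more is known for non-singular plane curves. Pambianco \cite{pam} proved that such a curve of degree $d\geq 8$ has at most $6d^2$ automorphisms, with equality only for the Fermat curve $F_d:X_0^d+X_1^d+X_2^d=0$. Harui \cite{har} gave another proof, covering all $d\geq 4$, and listed the curves of degree $d\geq 60$ with more than $d^2$ automorphisms. Only the Klein quartic and the Wiman sextic, with $168$ and $360$ automorphisms, exceed $6d^2$. The corresponding theorem for hypersurfaces is due to Esser and Li \cite{el} and to Yang, Yu and Zhu \cite{yyz}. All these proofs study the group through its action on the ambient projective space.

In this paper the embedding is removed from the hypotheses, and only the adjunction formula is kept. A \emph{$(d-3)$-spin curve of degree $d$} is a pair $(X,L)$, where $X$ is a non-singular irreducible projective curve and $L$ is a line bundle with
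\[
\deg L=d\geq 4,\qquad L^{d-3}\cong K_X .
\]
The genus of $X$ is then $(d-1)(d-2)/2$. Conversely, \emph{every} curve of this genus carries such a bundle, which in general has no sections. Let $\Aut(X,L)$ be the group of automorphisms $\sigma$ of $X$ with $\sigma^*L\cong L$. For a plane curve, $\Aut(X,\OO(1))=\Aut(X)$. We prove the following.

\begin{theorem}\label{main}
Let $(X,L)$ be a $(d-3)$-spin curve of degree $d$ over an algebraically closed field of characteristic zero.
\begin{itemize}
\item[\rm(1)] If $d\neq 4,6,9,77$, then $|\Aut(X,L)|\leq 6d^2$. Equality holds if and only if $(X,L)\cong(F_d,\OO(1))$, or $d\equiv 8\pmod{16}$ and $(X,L)$ is isomorphic to the pair $(Y_d,L_d)$ of Section \ref{equality}.
\item[\rm(2)] For $d=4,6,9,77$, the maximum of $|\Aut(X,L)|$ is $168$, $360$, $648$, $39732$, respectively.
\end{itemize}
\end{theorem}

The curve $Y_d$ is a cyclic cover of degree $4$ of $F_{d/2}$. The maximum for $d=77$ is attained by the modular curve $X(43)$. Theorem \ref{main} and its proof contain the result of \cite{pam}:

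\begin{corollary}\label{cor1}
If $h^0(L)$ is odd, then the conclusion of Theorem \ref{main}(1) holds for every $d\neq 4,6$. In particular, for these degrees $F_d$ is the only non-singular plane curve with at least $6d^2$ automorphisms.
\end{corollary}

The theorem also has a topological form. Let $\Pi_d$ be the monodromy group of the family of non-singular complex plane curves of degree $d$. It is a subgroup of finite index in the mapping class group \cite{sal,cs}, and it contains a copy of the automorphism group of each curve in the family.

\begin{corollary}\label{cor2}
For $d\geq 4$, the largest order of a finite subgroup of $\Pi_d$ is $6d^2$, except for $d=4,6,9$, where it is $168$, $360$, $648$, respectively.
\end{corollary}

Thus $\Pi_9$ has a finite subgroup too large to act on any non-singular plane curve of degree $9$, and this happens in no other degree.

The proof begins by showing that the obstruction to lifting $G=\Aut(X,L)$ to $L$ has order dividing $6$ (Lemma \ref{kappa}). Suppose $|G|\geq 6d^2$. Apart from finitely many numerical cases, $G$ is then a quotient of the modular group with signature $(2,3,m)$, where $m=6+t(d-3)/6$ for an integer $t\in[1,12]$. In particular $|G|/m^2$ is bounded. Our main tool is an integrality property of this ratio (Proposition \ref{integral}). The argument depends on the classification of finite simple groups.

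Lemma \ref{kappa} builds on the description of invariant line bundles by Adler and Ramanan \cite{ar} and by Dolgachev \cite{dol}; for the parity of invariant theta characteristics see also \cite{dh}. The comparison of $|G|$ with the square of the order of a cyclic stabilizer goes back to Lucchini \cite{luc}. A characterization of the Fermat curves among reflexible regular maps, related to Section \ref{equality}, is found in \cite{eh}.

Section \ref{prel} contains the facts we need on line bundles and finite groups, and Section \ref{crit} establishes the integrality criterion. The upper bound is proved in Section \ref{bound}, and the case of equality is settled in Section \ref{equality}. In Section \ref{exc} we give the examples of degree $9$ and $77$ and complete the proofs.

\section{Preliminaries}\label{prel}

By the Lefschetz principle we work over $\C$. We put $r=d-3$. We write $v_p$ for the $p$-adic valuation and $n_p$ for the $p$-part of $n$. For a finite group $G$, let $R(G)$ be its solvable radical, $O(G)$ its largest normal subgroup of odd order, and $\Mult(G)$ its Schur multiplier. If $p$ divides $|\Mult(G)|$, then a Sylow $p$-subgroup of $G$ has non-trivial multiplier, so it is not cyclic. In that case $G$ also has a \emph{stem extension} $\hat G$ by $\Z_p$, meaning that $G=\hat G/\langle\zeta\rangle$ with $\zeta\in Z(\hat G)\cap\hat G'$ of order $p$. For standard facts on finite groups we refer to \cite{hup}.

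\begin{lemma}\label{kappa}
Let $G=\Aut(X,L)$, let $\kappa$ be the order of the obstruction $\alpha\in H^2(G,\C^*)$ to a $G$-linearization of $L$, and let $\ell$ be the least common multiple of the orders of the point stabilizers.
\begin{itemize}
\item[\rm(1)] $\kappa$ divides $6$ and $h^0(L)$.
\item[\rm(2)] If $\kappa$ is even, then $r\equiv 2\pmod 4$ and $h^0(L^{r/2})$ is even.
\item[\rm(3)] $|G|$ divides $\kappa\ell d$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $K_X$ is linearized, $\kappa$ divides $r$. Each space $H^i(X,L^j)$ is a projective representation of $G$ with class $\alpha^j$. Taking determinants shows that the order of $\alpha^j$ divides its dimension. Hence $\kappa$ divides $h^0(L)$, $\chi(L)=d(5-d)/2$ and $\chi(L)-\chi(L^{-1})=2d$. As $2d-2r=6$, we get (1). If $\kappa$ is even, then $d$ is odd and $(5-d)/2$ is even. So $r/2$ is odd and $\alpha^{r/2}$ has even order, which gives (2). Finally $L^\kappa$ can be linearized, so it comes from a $G$-invariant divisor \cite[Proposition 2.1]{dol}. The length of every orbit is a multiple of $|G|/\ell$, and (3) follows.
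\end{proof}

\begin{theorem}[Gorenstein--Walter \cite{gw}]\label{gw}
If the Sylow $2$-subgroups of $G$ are dihedral (the four-group included), then $G/O(G)$ is a dihedral $2$-group, or $A_7$, or a group between $PSL_2(q)$ and $P\Gamma L_2(q)$ with $q$ odd.
\end{theorem}

Let $\cal L$ be the class consisting of the simple groups $PSL_2(q)$, $A_7$ and $PSL_3(3)$. Their outer automorphism groups are abelian. Their multipliers have order at most $2$, except for $A_6=PSL_2(9)$ and $A_7$, where the order is $6$.

\begin{lemma}\label{simple}
\begin{itemize}
\item[\rm(1)] Let $S$ be a non-abelian simple group, $e$ the order of an element of $S$, and $w$ a divisor of the exponent of $\Mult(S)$. Then $\beta=|S|/(e^2w)\geq 6/5$. If $S\notin\cal L$, then $\beta>6$, and $\beta>54$ when $3\nmid ew$.
\item[\rm(2)] Let $B\neq1$ be a direct product of groups in $\cal L$, and $e$ the order of an element of $B$. If $|B|/e^2\leq 6$, then $B=PSL_2(q)$ with $e=q\in\{5,7,11\}$, and $|B|/e^2$ is $12/5$, $24/7$ or $60/11$. If $PSL_3(3)$ is a factor of $B$, then $|B|/e^2>33$. If $B=PSL_2(q)$ with $q$ odd, then either $e=q$ is prime, or $e\leq(q+1)/2$ and $|B|/e^2\geq 2q(q-1)/(q+1)$.
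\end{itemize}
\end{lemma}

\begin{proof}
The order of an element of $PSL_2(q)$ is the characteristic or a divisor of $(q\pm1)/\gcd(2,q-1)$. The largest element orders in $A_7$, $PSL_3(3)$ and $A_5\times A_5$ are $7$, $13$ and $15$. This gives (2), and (1) for $S\in\cal L$.

Vdovin \cite{vdo} proved that $|A|^3<|S|$ for every abelian subgroup $A$ of a non-abelian simple group $S$ other than $PSL_2(q)$. So for $S\notin\cal L$ we have $\beta>54$ unless $|S|<(54w)^3$. This leaves
\[
\begin{gathered}
A_8,\ A_9,\ PSL_3(4),\ PSL_3(7),\ PSU_3(3),\ PSU_3(4),\ PSU_3(5),\\
PSU_4(2),\ PSU_4(3),\ G_2(3),\ Sz(8),\ M_{11},\ M_{12},\ M_{22},\ J_2 .
\end{gathered}
\]
By \cite{atlas}, $\beta>54$ for these groups as well, except for $A_8$, $PSL_3(4)$ and $PSU_3(3)$. For these three $\beta>34$, and $\beta>94$ when $3\nmid ew$.
\end{proof}

\begin{lemma}\label{central}
Suppose that the non-abelian chief factors $S_i$ of a finite group $G$ are simple. Let $H$ be a normal subgroup which is generated by $p'$-elements and centralizes every abelian chief $p$-factor of $G$. Then the abelian chief $p$-factors of $G$ inside $H$ are the composition factors of a quotient of the $G$-module $\bigoplus\Mult(S_i)$.
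\end{lemma}

\begin{proof}
The group $K=R(H)$ centralizes its chief $p$-factors, so it is $p$-nilpotent. After factoring out $O_{p'}(K)$ it is a $p$-group. By coprime action, the $p'$-elements of $H$ centralize $K$. Hence $K\leq Z(H)\cap H'$, and $K$ is a quotient of $\Mult(H/K)$. The quotient of $H/K$ by its socle embeds in $\prod{\rm Out}(S_i)$. It is therefore solvable, hence $p$-nilpotent, hence a $p'$-group. So all the factors in question lie in $K$, and the multiplier of the socle maps onto the $p$-part of $\Mult(H/K)$.
\end{proof}

\begin{lemma}\label{four}
Let $Q$ be a normal $3$-subgroup of $G$ with $|Q|\leq3^5$ and $G/Q\cong A_4$ or $S_4$. Let $V\leq G$ be a four-group mapping onto the normal four-group of $G/Q$, and put $U=[Q,V]$. Then $UV$ is normal in $G$, $|U|\leq 27$, and $C_U(V)=1$.
\end{lemma}

\begin{proof}
The subgroups $UV=O^3(QV)$ and $U=Q\cap UV$ are normal. The group $N_G(V)$ permutes the non-trivial characters of $V$ transitively. So an elementary abelian $G$-invariant section of $Q$ without non-zero $V$-fixed vectors has order a power of $27$. Since $U=[U,V]$, this applies to $U/\Phi(U)$. If $U\neq1$, then $U/\Phi(U)$ is spanned by three eigenvectors with distinct non-trivial characters. The next factor of the lower exponent-$3$ central series of $U$ is spanned by their cubes and commutators. It has no non-zero fixed vectors and order at most $9$, so it is trivial. Thus $\Phi(U)=1$.
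\end{proof}

\section{An integrality criterion for quotients of the modular group}\label{crit}

Let $\Gamma=\langle x,y,z\mid x^2=y^3=xyz=1\rangle$. It is the normal closure of $z$. It has exactly one normal subgroup with quotient $S_3$, and one with quotient $S_4$, namely the normal closures of $z^2$ and $z^4$. A \emph{marked group} is a finite quotient $G$ of $\Gamma$. For such a group put
\[
C=\langle z\rangle,\quad m=|C|,\quad k=|G:C|,\quad u=|G:G'|,\quad R=R(G),\quad B=(G/R)'.
\]
Then $u$ divides $\gcd(m,6)$. For normal subgroups $K\leq M$ of $G$ define
\[
e(M/K)=|C\cap M:C\cap K|,\qquad \rho(M/K)=\frac{|M/K|}{e(M/K)^2}.
\]
These numbers can be computed in $G/K$, and they are multiplicative along normal series. We have $\rho(G)=k/m$ and $\rho(G/G')=1/u$. Identifying $B$ with $G'/(R\cap G')$, we get
\begin{equation}\label{basic}
u\,\rho(G)=\nu\,\rho(B),\qquad\text{where }\ \nu=\nu(G)=\rho(R\cap G').
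\end{equation}

\begin{lemma}\label{easy}
Let $G$ be a marked group.
\begin{itemize}
\item[\rm(1)] $C\cap G'\leq G''$.
\item[\rm(2)] If $G$ acts irreducibly on $\F_p^2$ and $z$ fixes a non-zero vector, then $p\neq3$ and $G$ acts as $S_3$.
\item[\rm(3)] If $S=A_6$ or $A_7$ is a chief factor of $G$, then $x$ inverts the $3$-part of $\Mult(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The $G/G'$-module $G'/G''$ is generated by $[x,y]$. So it is annihilated by $1+x$ and $1+y+y^2$. A vector $v$ fixed by $z$ satisfies $yv=-v$, and therefore $v=0$.

(2) Let $zv=v\neq0$. Then $v'=xv=yv$ is independent of $v$. If $y$ had eigenvalue $1$, the image of $y-1$ would be the line spanned by $v'-v$, which is also $x$-invariant. So $1$ is not an eigenvalue of $y$. Hence $p\neq3$ and $yv'=-v-v'$, and this is the standard representation of $S_3$.

(3) Neither group is generated by an involution and an element of order $3$. So $x$ induces an outer involution, and $G$ induces $S_6$, $PGL_2(9)$ or $S_7$. In these groups the outer elements invert the $3$-part of $\Mult(S)$; see \cite{atlas}.
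\end{proof}

A \emph{$p$-step} of $G$ is a subgroup which is minimal among the non-cyclic normal $p$-subgroups of $G$ contained in $G'$. A step $M$ is \emph{exceptional} if $M\cong Q_8$ and $e(M)=4$, so that $\rho(M)=1/2$.

\begin{lemma}\label{steps}
Let $M$ be a $p$-step.
\begin{itemize}
\item[\rm(1)] Either $M$ has exponent $p$, or $M$ is a non-abelian $2$-group of exponent $4$. In the latter case $Z(M)$ is cyclic, $M/Z(M)$ is a chief factor, and $M\cong Q_8$ or $|M|\geq32$.
\item[\rm(2)] If $M$ is not exceptional, then $\rho(M)=p^j$ with $j\geq0$, and $j=0$ only if $M\cong\Z_p^2$ and $e(M)=p$.
\item[\rm(3)] If $M$ is exceptional, then $G$ induces $S_4$ on $M$, and $m(G/M)\equiv2\pmod4$.
\end{itemize}
\end{lemma}

\begin{proof}
Every proper $G$-invariant subgroup of $M$ is cyclic. It is therefore centralized by $G'$, and central in $M$. If $M$ is abelian, then $M=\Omega_1(M)$. Otherwise $Z(M)$ is cyclic, $M/Z(M)$ is a chief factor, and $|M'|=p$. The $p$-th power map (the fourth power map if $p=2$) is then a homomorphism with non-cyclic kernel, so it is trivial. The groups $D_8$ and $\Z_4\circ Q_8$ have proper characteristic subgroups which are not central, so they do not occur. This proves (1). Since $e(M)$ divides the exponent of $M$, (2) follows.

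If $M$ is exceptional, then $m(G/Z(M))=2m(G/M)$. The group $G/Z(M)$ embeds in $G/M\times\Aut(M)$. The image of $G$ in $\Aut(M)=S_4$ is either $A_4$, where $z$ has order $3$, or $S_4$, where $z$ has order $4$. This gives (3).
\end{proof}

Call $G$ \emph{reduced} if it has no steps. Then the Fitting subgroup of $G'$ is cyclic, hence central in $G'$. Therefore $R\cap G'=Z(G')$ is cyclic. Every marked group can be reduced by factoring out steps one after another, and $u$ does not change in the process. By Lemma \ref{steps}(3), a chain of quotients involves at most one exceptional step.

\begin{lemma}\label{last}
Let $M\cong\Z_p^2$ be a step with $e(M)=p$, and suppose that $G'/M$ has no composition factor of order $p$. Assume that $G$ is solvable, or that $p=3$ and the non-abelian composition factors of $G$ have multipliers of order prime to $3$. Then $p\neq3$ and $G$ maps onto $S_3$.
\end{lemma}

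\begin{proof}
The groups $H^1(\,\cdot\,,\F_p)$ and $H^2(\,\cdot\,,\F_p)$ vanish for each composition factor of $G'/M$, hence for $G'/M$. If $G'$ centralized $M$, we would have $G'=M\times O^p(G')$, and $G/O^p(G')$ would contradict Lemma \ref{easy}(1). So the image of $G'$ in $GL_2(p)$ is non-trivial. This image is solvable, hence a $p'$-group. Therefore $G$ is irreducible on $M$, and Lemma \ref{easy}(2) applies.
\end{proof}

We say that $G$ is \emph{of type $\cal L$} if all its non-abelian chief factors belong to $\cal L$. In that case $B$ is the direct product of these factors, since their outer automorphism groups are abelian.

\begin{proposition}\label{typeL}
Put $\tau=\gcd(m,2)\,u\,\rho(G)$. If $\tau\leq6$, or if $\tau\leq54$ and $3\nmid m$, then $G$ is of type $\cal L$.
\end{proposition}

\begin{proof}
Factor out steps as long as possible. When a reduced non-solvable group is reached, factor out a minimal non-solvable normal subgroup $D$, and continue. Such a $D$ is a perfect central extension of a chief factor $T=S^j$ by a cyclic group. Hence $\rho(D)\geq\rho(T)/w$, where $w=e(Z(D))$ divides $m$ and the exponent of $\Mult(S)$.

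If $j=1$, Lemma \ref{simple}(1) bounds $\rho(T)/w$ from below. If $j\geq2$, then $z$ moves some simple factor of $T$ and centralizes $C\cap T$. So $e(T)$ is the least common multiple of at most $j-1$ element orders of $S$, and $\rho(T)/w\geq\frac65|S|\geq72$.

The process ends at a group whose derived subgroup is cyclic. There $\rho\geq1/u$ by Lemma \ref{easy}(1). At most one step was exceptional, and none if $m$ is odd. Thus $\tau\geq\prod\rho(T)/w$. Every factor exceeds $1$, so every factor is at most $\tau$, and the assertion follows.
\end{proof}

\begin{proposition}\label{integral}
Let $G$ be a marked group of type $\cal L$.
\begin{itemize}
\item[\rm(1)] $2\nu$ is an integer. If $m$ or $|R|$ is odd, then $\nu$ is an integer.
\item[\rm(2)] If $3$ divides $|R\cap G'|$, and neither $A_6$ nor $A_7$ is a factor of $B$, then $v_3(\nu)\geq1$.
\item[\rm(3)] Every prime $p\geq5$ dividing $e(R)$ divides $k$.
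\end{itemize}
\end{proposition}

\begin{proof}
Reduce $G$ to $G_0$, and put $Z=Z(G_0')$. Then $\nu$ is the product of $\rho(Z)$ and the numbers $\rho(M)$ for the steps used. By Lemma \ref{easy}(1), $C\cap Z$ lies in $Z\cap G_0''$, which is a cyclic quotient of $\Mult(B)$. Also $C\cap Z$ is normal in $G_0$ and centralized by $z$, so it is central. Lemma \ref{easy}(3) now gives $e(Z)\leq2$. If an exceptional step was used, then $u$ is even and $4\nmid m(G_0)$, so $e(Z)=1$. Together with Lemma \ref{steps}(2) this proves (1).

Suppose $v_3(\nu)=0$ in (2). Then $3\nmid|Z|$, and every $3$-step used is $\Z_3^2$ with $e=3$. At least one was used, and the last one contradicts Lemma \ref{last}. Finally, (1) gives $|R|_p\geq e(R)_p^2$ for $p\geq5$, whence (3).
\end{proof}

\section{The main theorem}\label{bound}

From now on $G=\Aut(X,L)$, and $\kappa$ is as in Lemma \ref{kappa}. This section is devoted to the following statement.

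\begin{theorem}\label{list}
If $|G|\geq6d^2$, then one of the following holds.
\begin{itemize}
\item[\rm(a)] $|G|=6d^2$ and $G$ has signature $(2,3,2d)$.
\item[\rm(b)] $d=4$ and $|G|=168$, or $d=6$ and $|G|\leq360$.
\item[\rm(c)] $d=9$, $\kappa$ is even and $|G|\leq648$.
\item[\rm(d)] $d=77$, $\kappa$ is even and $G\cong PSL_2(43)$.
\end{itemize}
\end{theorem}

Assume $|G|\geq6d^2$, and put $\mu=(2g-2)/|G|=rd/|G|$. By Lemma \ref{kappa}(3),
\begin{equation}\label{num}
6\mu\leq\frac r{r+3},\qquad r\mid\kappa\ell\mu .
\end{equation}
Since $\mu<1/6$, the Hurwitz formula shows that $X/G=\PP^1$ and that the signature is $(2,3,m)$ with $m\geq7$, $(2,4,m)$ with $5\leq m\leq11$, $(2,5,m)$ with $5\leq m\leq7$, $(3,3,4)$ or $(3,3,5)$.

\begin{lemma}\label{other}
If the signature is not $(2,3,m)$, then (b) or (c) holds.
\end{lemma}

\begin{proof}
Condition (\ref{num}) and Lemma \ref{kappa}(1),(2) leave the following possibilities.
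\[
\begin{array}{l|c|l}
\text{signature}&\ell\mu&(d,|G|)\\ \hline
(2,4,5)&1&(5,200),\ (6,360),\ (9,1080)\\
(2,4,6),\ (3,3,4)&1&(6,216),\ (9,648)\\
(2,4,7)&3&(9,504),\ (12,1008),\ (21,3528)\\
(2,4,9)&5&(18,1944),\ (33,7128)\\
(2,5,5)&1&(9,540)\\
(2,5,6)&4&(15,1350)\\
(2,5,7)&11&(69,28980)
\end{array}
\]
For $d=9$, (\ref{num}) shows that $\kappa$ is even. Eight orders remain to be excluded. In each of these cases, the normal closure of a canonical generator of order $5$, $7$ or $9$ has index at most $2$.

If $|G|=200$, the Sylow $5$-subgroup is normal of index $8$, which is impossible. If $|G|=7128=2^3\cdot 3^4\cdot11$, then $G$ is solvable, since no non-abelian simple group has order dividing $7128$. So $G/O_{11'}(G)$ has order $11$ or $22$. The generator of order $9$ is trivial in this quotient, which is again impossible.

In the other six cases $3\mid\kappa$ by (\ref{num}). Let $\hat G$ be a stem extension by $\langle\zeta\rangle\cong\Z_3$. Suppose that $|G|$ is $1080$, $1008$, $3528$, $1350$ or $28980$. Lift a canonical generator of order $5$ or $7$ to an element of the same order, and let $H$ be its normal closure. Then $\hat G/H$ is abelian, so $\zeta\in H$. The abelian chief $3$-factors have order at most $27$, and $|GL_3(3)|$ is prime to $35$. So Lemma \ref{central} applies, and some simple factor has a multiplier of order divisible by $3$. This forces $|G|=1080$, with factor $A_6$. But then the abelian chief $3$-factors in $H$ have total order $9$, contrary to Lemma \ref{central}.

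Finally let $|G|=1944=2^3\cdot 3^5$. Then $G$ is solvable, and $|G:G'|\leq2$ forces $G/O(G)\cong S_4$. Apply Lemma \ref{four} to $\hat G$. Since $\zeta\notin UV$, the group $\hat G/UV$ is a stem extension of a quotient of $G$ of order $2\cdot3^j$. This quotient is generated by two involutions, so its Sylow $3$-subgroup is cyclic. This is a contradiction.
\end{proof}

Let the signature be $(2,3,m)$ from now on, so that $G$ is a marked group. Put $t=6(m-6)/r$. Then (\ref{num}) says that $t\leq12$ and
\begin{equation}\label{tdiv}
6\gcd(m,6)\mid\kappa t .
\end{equation}
In particular $t$ is an integer. Moreover
\begin{equation}\label{km}
k=\frac{36d}t,\qquad t^2k=216m-108(12-t),\qquad\rho(G)\leq\frac{216}{t^2},
\end{equation}
with strict inequality for $t<12$. The value $t=12$ is case (a). Note also that the order of $z$ in a non-solvable marked group is at least $7$, unless the group is $A_5$, where it is $5$.

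\begin{lemma}\label{dihedral}
If $t$ is odd, then $m$ is odd and $|G|_2=4$. If $t\equiv2\pmod4$ and $m$ is even, then $4\mid m$. In both cases $\kappa$ is even and the Sylow $2$-subgroups of $G$ are dihedral. Furthermore, either $G/O(G)$ is $A_4$ or $S_4$, or $|R|$ is odd and $B=PSL_2(q)$ with $q\geq5$ odd.
\end{lemma}

\begin{proof}
By (\ref{tdiv}), $\kappa$ is even in both cases, and $m$ is odd in the first. So $r\equiv2\pmod4$ and $d$ is odd. In the first case $k_2=4$. In the second, $k_2=2$ and $4$ divides $m=6+tr/6$. Thus a Sylow $2$-subgroup has a cyclic subgroup of index $2$ and a non-trivial multiplier. It is therefore dihedral or $\Z_{2^j}\times\Z_2$ with $j\geq2$. The latter would give a normal $2$-complement by Burnside's theorem, whereas a marked $2$-group has order at most $2$. As $A_7$ is not a marked group, Theorem \ref{gw} completes the proof.
\end{proof}

\begin{lemma}\label{star}
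Let $t\in\{3,6,12\}$. There is a marked group $G^*$, equal to $G$ or to a central extension of $G$ by $\Z_3$, such that $\nu^*=\nu(G^*)$ satisfies
\begin{equation}\label{starf}
\nu^*\rho(B)=u(G^*)\rho(G^*)=u_2\,\rho(G).
\end{equation}
If $3\mid m$, then $3$ divides $e((G^*)')$.
\end{lemma}

\begin{proof}
If $3\nmid u$, take $G^*=G$. Suppose $3\mid u$, so that $3\mid m$. Choose a linearization of $L^6$. Twisting it by a character of $G$ of order $3$, we may assume that $y$ acts trivially on the fibre over a point with stabilizer $\langle y\rangle$. The linearization comes from an invariant divisor. Let $j$ be the multiplicity of this divisor at a point $P$ with stabilizer $C$. Its degree is $6d=|G|t/(6m)$, so $t/(6m)-j/m\in\frac12\Z$. Thus $t\equiv6j\pmod{3m}$, and $9\nmid t$ gives $3\nmid j$.

Let $G^*$ be the group of automorphisms of $L^2$ which cover elements of $G$ and induce the chosen action on $L^6$. It is a central extension of $G$ by $\Z_3$. The elements $x,y$ have lifts $\hat x,\hat y$ of orders $2,3$. The element $\hat z=(\hat x\hat y)^{-1}$ acts on the fibre over $P$ by a cube root of $\theta^j$, where $\theta$ is a primitive $m$-th root of unity. So $\hat z$ has order $3m$. Hence $G^*=\langle\hat x,\hat y\rangle$, $u(G^*)=u$ and $\rho(G^*)=\rho(G)/3$.
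\end{proof}

We can now see that \emph{$G$ is always of type $\cal L$}. This is clear when Lemma \ref{dihedral} applies. If $t\in\{4,8\}$, or if $t\in\{2,10\}$ and $m$ is odd, then $3\nmid m$ by (\ref{tdiv}), and Proposition \ref{typeL} applies by (\ref{km}). If $t=12$, or if $t=6$ and $m$ is odd, then Proposition \ref{typeL} applies to $G^*$.

For $t\in\{3,4,6,9\}$, (\ref{km}) shows that no prime $p\geq5$ divides both $m$ and $k$. By Proposition \ref{integral}(3),
\begin{equation}\label{23}
e(R)\text{ has no prime divisor other than $2$ and $3$, if }t\in\{3,4,6,9\}.
\end{equation}

\begin{lemma}\label{not3}
The integer $t$ is divisible by $3$.
\end{lemma}

\begin{proof}
Suppose not. By (\ref{tdiv}), $3\nmid m$ and $3\mid\kappa$. So $u\leq2$, and $2\nu$ is a multiple of $|R|_3$. Let $\hat G$ be a stem extension by $\langle\zeta\rangle\cong\Z_3$. Let $\hat z$ be the lift of $z$ of order $m$, and $H$ the normal closure of $\hat z^4$. Since $\hat G/H\langle\zeta\rangle$ is a quotient of $S_4$, we have $\zeta\in H$. By Lemmas \ref{central} and \ref{easy}(3), $z^4$ acts non-trivially on some abelian chief $3$-factor $W$ of $G$.

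Let $|W|=9$. Then $G$ induces $GL_2(3)$ on $W$, and $8\mid m$. The Sylow $2$-subgroups are not dihedral, so $t\in\{4,8\}$. As $r=6(m-6)/t$ is an integer, $t=4$ and $k=27(m-4)/2\equiv2\pmod4$. A $2$-group with a cyclic subgroup of index $2$ has no proper semidihedral quotient. So the kernel of $G\to GL_2(3)$ has odd order. Thus $G$ is solvable, $m=8$ by (\ref{23}), and $G$ is an extension of $W$ by $GL_2(3)$. Now $GL_2(3)$ acts non-trivially on $\Lambda^2W$, its centre inverts $W$, and its Sylow $3$-subgroups are cyclic. By the Hochschild--Serre spectral sequence $3\nmid|\Mult(G)|$, a contradiction.

Let $|W|=27$. An irreducible subgroup of $GL_3(3)$ either contains $SL_3(3)$, or lies in $\Z_2\times S_4$ or in $\Z_2\times(\Z_{13}\rtimes\Z_3)$. The last two cases are excluded because $z^4$ acts non-trivially and $3\nmid m$. So (\ref{basic}) gives $\rho(G)>27\cdot33/4>216$, contrary to (\ref{km}).

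Let $|W|\geq81$ and $m$ be even. Then $t$ is even and $\rho(G)<54$. If $G$ is solvable, then $G/G''\cong S_3$ because $u\leq2$. Hence $|R|_3\geq243$ and $\rho(G)\geq243/4$, which is too large. If $G$ is not solvable, then $\rho(G)\geq\frac{81}4\cdot\frac{12}5$, so $t=2$. Then $|R|$ is odd by Lemma \ref{dihedral}, so $\nu\geq81$ and $\rho(G)>54$. This is again a contradiction.

Finally let $|W|\geq81$ and $m$ be odd. Then $G$ is perfect, $81\mid\nu$ and $\nu\rho(B)<216$. So $B=A_5$, $\nu=81$ and $\rho(G)=972/5$. By (\ref{km}), $t=1$, $m=55$ and $|G|=60\cdot3^4\cdot11^2$. A non-trivial perfect subgroup of $GL_2(11)$ contains $Q_8$, so $G$ centralizes its chief $11$-factors. This contradicts Lemma \ref{central} with $p=11$ and $H=G$.
\end{proof}

\begin{lemma}\label{solv}
If $t\in\{3,6,9\}$ and $G$ is solvable, then (c) holds.
\end{lemma}

\begin{proof}
By (\ref{23}) and Lemma \ref{dihedral}, either $m=3^j$, or $t=6$ and $m=4\cdot3^j$. If $m=12$, then $d=9$, $|G|=648$ and $\kappa$ is even. Otherwise $9\mid m$, and we derive a contradiction.

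If $t=9$, then $k=4(2m/3-1)$ is prime to $3$, so $\nu=uk/m$ is not an integer. If $t\in\{3,6\}$, then Proposition \ref{integral}(2) for $G^*$, together with (\ref{starf}), gives $k_3>m_3$. For $t=6$ this fails, since $k=6(m-3)$ has $k_3=9$. For $t=3$ we have $k=12(2m-9)$ and $k_3=27$. So $m=9$, $|G|=972$ and $G/O(G)\cong A_4$. In the notation of Lemma \ref{four}, the marked group $G/UV$ has odd order, hence order at most $3$. Thus $|G|\leq324$, which is absurd.
\end{proof}

\begin{lemma}\label{nonsolv}
If $t\in\{3,6,9\}$ and $G$ is not solvable, then (b), (c) or (d) holds.
\end{lemma}

\begin{proof}
Put $e=e(B)$, and let $\bar m,\bar k$ be the values of $m,k$ for $G/R$. Then $\bar k\mid k$. By Lemma \ref{dihedral}, $m$ or $|R|$ is odd. Hence $\nu$ (and $\nu^*$, when defined) is an integer, and $m/\bar m$ is a power of $3$ by (\ref{23}). Lemma \ref{star} and Proposition \ref{integral}(2) give:
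\begin{itemize}
\item[$(*)$] if $t\in\{3,6\}$, $3\mid m$, $3\nmid e$ and $B=PSL_2(q)$ with $q\neq9$, then $3\mid\nu^*$.
\end{itemize}

Let $t=6$, so that $k=6(m-3)$ and $\nu^*\rho(B)<6u_2$. If $m$ is odd, Lemma \ref{simple}(2) gives $G/R=PSL_2(q)$ with $e=q\in\{5,7,11\}$. If $m$ is even, then $B=PSL_2(q)$ with $q$ odd, $4\mid\bar m$, and $e$ is even. From $\rho(B)<12$ we get $q\leq7$. Therefore $G/R=PGL_2(7)$, $\bar m=8$, $e=4$ and $\rho(B)=21/2$. In all cases $\nu^*\leq2$, so $m=\bar m$ by $(*)$. The possible pairs $(m,\bar k)$ are $(7,24)$, $(8,42)$ and $(11,60)$. Only the first satisfies $\bar k\mid k$, and it gives $d=4$ and $|G|=168$.

Let $t\in\{3,9\}$. Then $m$ is odd, $\kappa$ is even, $B=PSL_2(q)$ with $q\equiv\pm3\pmod8$, and $\rho(B)<24$. By Lemma \ref{simple}(2), either $e=q$ is prime or $q\leq13$. Thus $q$ is prime, $G/R=B$, $\bar m=e$, and
\[
e=q\in\{5,11,13,19,29,37,43\}\qquad\text{or}\qquad(q,e)=(13,7).
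\]
Here $\bar k=(q^2-1)/2$ or $\bar k=156$, respectively. Moreover $\rho(B)<8$ only for $e=q\leq13$.

If $t=9$, then $3\mid m$ and $\rho(B)\leq u\rho(G)<8$. As $3$ divides $\bar k$, it divides $k=4(2m/3-1)$. So $m=3q$ and $k=8q-4$. Now $\bar k\mid k$ forces $q=5$, that is, $d=9$ and $|G|=540$.

If $t=3$, then $k=12(2m-9)$. Suppose $3\nmid m$, so that $m=e\geq7$. In the above list, $\bar k\mid k$ holds only for $q=43$. Then $k=\bar k$, so $R=1$ and $d=77$.

Suppose $t=3$ and $3\mid m$. By $(*)$ we have $3\mid\nu^*$. So $\rho(B)<8$ and $m=3^jq$ with $j\geq1$ and $q\in\{5,11,13\}$. Equation (\ref{starf}) becomes
\[
\nu^*\,\frac{q^2-1}{24}=2q-3^{2-j}.
\]
Its only solution with $3\mid\nu^*$ has $q=5$ and $m=45$. Then $E=(G^*)'$ is an extension of a group $Q$ of order $3^6$ by $A_5$, and $e(Q)=9$. The group $E$ is generated by the conjugates of $x$, so it is perfect. Since $3\nmid|\Mult(A_5)|$, the module $W=Q/\Phi(Q)$ has no trivial quotient. The irreducible $\F_3A_5$-modules have dimensions $1$, $4$ and $6$, and $Q$ is not elementary abelian. So the head of $W$ is the $4$-dimensional module $W_4$, and the other chief factors of $E$ in $Q$ are trivial.

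If $Q'\neq1$, commutation gives a non-zero invariant alternating form on $W$. As $W_4$ occurs only once in $W$, the associated map $W\to W^*$ factors through $W_4$. This is impossible, because the invariant forms on $W_4$ are symmetric. So $Q$ is abelian. The subgroup of cubes is then a quotient of $Q$ with only trivial composition factors, so it is trivial. This contradicts $e(Q)=9$.
\end{proof}

Lemmas \ref{other}, \ref{not3}, \ref{solv} and \ref{nonsolv} prove Theorem \ref{list}.

\section{The case where the signature is $(2,3,2d)$}\label{equality}

The kernel of $\Gamma\to S_3$ is the free group $\Gamma(2)=\langle a,b,c\mid abc=1\rangle$, where $a=z^2$ and $b,c$ are conjugate to $a$ in $\Gamma$. Modulo commutators, $y$ permutes $a,b,c$ cyclically, while $z$ fixes $a$ and interchanges $b$ and $c$. Put $s=[a,b]$. Modulo the third term of the lower central series, $y$ fixes $s$ and $z$ inverts it.

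The Fermat curve $F_d$ is the Galois cover of $\PP^1$, branched over three points, which corresponds to the quotient $\Z_d^2$ of $\Gamma(2)$. Consider now the quotient
\[
N_8=\langle a,b\mid s\text{ is central},\ s^4=1,\ a^4=b^4=s^2\rangle
\]
of order $64$. In it $c^4=s^2$ as well, so the kernel of $\Gamma(2)\to N_8$ is normal in $\Gamma$. For $d\equiv8\pmod{16}$, let $Y_d$ be the cover which corresponds to the quotient $N_8\times\Z_{d/8}^2$. A marked group of order $6d^2$ acts on $Y_d$ with signature $(2,3,2d)$.

The map $Y_d\to Y_d/\langle s\rangle=F_{d/2}$ has degree $4$. It is ramified, with index $2$, exactly on the set $V$ of the $3d$ points above $X_0X_1X_2=0$. If $A$ is the pull-back of a line section, then $2V\sim3A$ and $K_{Y_d}\sim(d/2-3)A+V$. Put
\[
L_d=\OO(V-A).
\]
This bundle is invariant and has degree $d$. Since $L_d^2\cong\OO(A)$ and $L_d^3\cong\OO(V)$, we get $L_d^{d-3}\cong K_{Y_d}$. The involution $s^2$ fixes $3d$ points, whereas an involution of a non-singular plane curve of degree $d$ fixes at most $d+1$. So $Y_d$ is not a plane curve.

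\begin{theorem}\label{eq}
In case (a) of Theorem \ref{list}, the pair $(X,L)$ is isomorphic to $(F_d,\OO(1))$ or to $(Y_d,L_d)$.
\end{theorem}

The proof needs two lemmas.

\begin{lemma}\label{s3}
In case (a), $G$ is solvable and maps onto $S_3$.
\end{lemma}

\begin{proof}
Here $\rho(G)=3/2$. By (\ref{starf}) and Proposition \ref{integral}(1), $6/\rho(B)$ is an integer. So $B=1$ by Lemma \ref{simple}(2).

Now reduce $G$. If an exceptional step is used, then $G$ maps onto $S_4$. Otherwise $\nu=3u/2$ is an integer, so $u$ is even and $\nu$ is a power of $3$. Suppose that a prime $p\neq3$ divides $|G'|$. Then all the $p$-steps used have $\rho=1$, and the derived subgroup of the reduced group is a $p'$-group. So Lemma \ref{last} applies to the last $p$-step. If there is no such prime, $G$ has a normal Sylow $3$-subgroup $P$ of index $2$. As $G$ is not abelian, $x$ acts non-trivially on $P/\Phi(P)$, and again $G$ maps onto $S_3$.
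\end{proof}

\begin{lemma}\label{local}
Let $G$ be any solvable marked group which maps onto $S_3$, with kernel $N$, and put $N_0=N\cap G'$. Let $p$ be a prime with $O_{p'}(N)=1$ and $v_p(\rho(N_0))\leq0$. Then $N$ is an abelian $p$-group, or $p=2$ and $N$ is $Q_8$ or the quotient $N_8$ of $\Gamma(2)$.
\end{lemma}

\begin{proof}
We have $|N:N_0|\in\{1,3\}$ and $\rho(N_0)=\nu/3$. By Proposition \ref{integral}, every solvable marked group mapping onto $S_3$ satisfies
\begin{equation}\label{low}
v_p(\rho(N_0))\geq0\ \text{ for odd }p,\qquad v_2(\rho(N_0))\geq-1 .
\end{equation}
We use induction on $|N|$, and write $\gamma_3=[N',N]$.

Suppose that $N_0$ contains no $p$-step. Then its Fitting subgroup is cyclic and central in $G'$, so it equals $N_0$. Hence $G'$ is abelian, and $\rho(N_0)=|N_0|$ by Lemma \ref{easy}(1). So $N_0=1$, and we are done.

Let then $M\leq N_0$ be a $p$-step. Put $K/M=O_{p'}(N/M)$ and write $K=M\rtimes K_0$. The group $K_0$ acts faithfully on $M$, because $O_{p'}(N)=1$.

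\smallskip\noindent
1) \emph{The case where $p$ is odd.} By (\ref{low}), $M\cong\Z_p^2$ and $e(M)=p$, and $N/K$ is an abelian $p$-group by induction. Moreover, $M$ contains no normal subgroup of $G$ of order $p$ on which $z$ acts non-trivially. Indeed, such a subgroup has $\rho=p$, and the quotient by it would violate (\ref{low}).

Suppose $K_0\neq1$. By Lemma \ref{easy}(2), $M$ is reducible. Then $z$, and hence $G$, acts trivially on one of its composition factors. So $[M,K]$ is a subgroup of the kind just excluded. Therefore $K=M$, $N$ is a $p$-group, and $N'\leq M$.

Suppose $N'\neq1$. The cyclic group $N'/\gamma_3$ is inverted by $z$. So $N'=M$, and $\gamma_3=C\cap M$ has order $p$. The map $h\mapsto[h,s]$ is a surjection $\phi:N\to\gamma_3$ with kernel $C_N(M)$, and $\phi(h^z)=\phi(h)^{-1}$. The kernel contains $a$ and is normal in $G$, so it is all of $N$. This is a contradiction, and $N$ is abelian.

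\smallskip\noindent
2) \emph{The case where $p=2$ and $M$ is exceptional.} Here $a$ and $b$ have odd order modulo $M$, and $|N/M|_2\leq2$. As $N/M$ has no subgroup of index $2$, it has odd order, so $K=N$. Since $N$ induces a four-group on $M$, we get $K_0=1$ and $N\cong Q_8$.

\smallskip\noindent
3) \emph{The case where $p=2$ and $M$ is not exceptional.} Now $\rho(M)\in\{1,2\}$, and induction applies to $N/K$. An abelian $2$-quotient of $N$ by a normal subgroup of $G$ is a quotient of the ring $\Z[y]/(1+y+y^2)$. So it has the form $\Z_{2^i}^2$, has $\rho=1$, and has no non-trivial element fixed by $y$. We first show that $M$ is elementary abelian and $K=M$.

If $\rho(M)=1$, then $M\cong\Z_2^2$ and $z$ fixes a non-zero vector. So $z^2$, and hence $N$, centralizes $M$. Thus $K=M$. If $\rho(M)=2$, then $N/K\cong Q_8$, so $m(G/K)=8$ and $G/K$ maps onto $S_4$. By Lemma \ref{steps}(1) there are three possibilities.

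3-1) $M$ is extraspecial of order $32$ and $e(M)=4$. Then $G$ induces on $M/Z(M)$ an irreducible solvable group of order divisible by $3$. The group $O_4^-(2)\cong S_5$ has no such subgroup. So $M=Q_8\circ Q_8$, and $z$ interchanges the two factors. These factors contain all the elements of order $4$. Hence $z$ centralizes no such element, a contradiction.

3-2) $M\cong Q_8$ and $e(M)=2$, so that $16\mid m$. The kernel of the map from $G$ onto $S_4$ contains $M$, so $G$ induces $A_4$ on $M$. Then $D=C_G(M)$ contains $z^3$, and $DK=G$ and $D\cap K=Z(M)$. The group $D\cap N$ has order $16$ and quotient $Q_8$, so it has exponent $4$. It contains $z^6$, whence $z^{24}=1$, a contradiction.

3-3) $M\cong\Z_2^3$ and $e(M)=2$. If $K_0\neq1$, then $[M,K]=M$ by minimality, so $7$ divides $|K_0|$. A solvable subgroup of $GL_3(2)$ of order divisible by $7$ has odd order, and so is not a marked group. Hence $K=M$.

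Thus $N$ is a $2$-group, $M$ is elementary abelian of order $4$ or $8$, and $e(M)=2$. The group $\gamma_3/[\gamma_3,N]$ is a quotient of the $\langle y\rangle$-module $N/N'$. In particular $|\gamma_3|\neq2$.

If $N/M$ is abelian, then $|M|=4$ and $N'\leq M$. So $\gamma_3=1$ and $|N'|\leq2$. Both $|N|$ and $|N/N'|$ are powers of $4$, hence $N'=1$.

If $N/M\cong Q_8$, then $|N|\in\{32,64\}$ and $a$ has order $8$. A $2$-group of order at least $16$ whose derived subgroup has index $4$ is dihedral, semidihedral or quaternion, and has no automorphism of order $3$. So $N/N'\cong\Z_4^2$, $|N'|\leq4$ and $\gamma_3=1$. Then $a^4=b^4=c^4$ is the involution of $N'=\langle s\rangle$. From $(ab)^4=a^4b^4s^{-6}$ we get $a^4=s^2$. Thus $N=N_8$.

If $N/M=N_8$, then $|M|=4$ and $a$ has order $16$. If $N/N'\cong\Z_8^2$, then $a^8\in N'\cap M=1$, which is false. So $N/N'\cong\Z_4^2$ and $M\leq N'$. Since $|N'/\gamma_3|\leq4$, we have $M=\gamma_3$, and $M$ is central in $N$. Therefore $N'$ is abelian, and $N'=C_{N'}(y)\times M$. As $a^4\in N'$ has order $2$ modulo $M$, we again get $a^8=1$. So this case does not occur.
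\end{proof}

\begin{proof}[Proof of Theorem \ref{eq}]
By Lemma \ref{s3}, $G$ and $G^*$ map onto $S_3$. Let $N$ and $N^*$ be the kernels. By (\ref{starf}), $\nu^*=3$. So Lemma \ref{local} applies to $G^*/O_{p'}(N^*)$ for every prime $p$. It follows that $N^*$, and hence $N$, is nilpotent, with Sylow subgroups as described in that lemma. Now $N$ has order $d^2$ and is generated by the elements $a,b$ of order $d$. So, as a quotient of $\Gamma(2)$, it is $\Z_d^2$, or $N_8\times\Z_{d/8}^2$ with $d/8$ odd. Thus $X$, with its $G$-action, is $F_d$ or $Y_d$.

It remains to show that $L$ is unique. Two invariant $r$-th roots of $K_X$ differ by an invariant line bundle of order dividing $r$. This bundle defines an unramified cyclic cover of $X$ with group $Z$, say. The cover is Galois over $X/G$, and its group is a marked central extension of $G$ by $Z$. The preimage of $N$ is nilpotent and is generated by two elements of order $d$. Since $\gcd(d,r)$ divides $3$, the group $Z$ lies in the Sylow $3$-subgroup $P$ of this preimage. As $P/Z\cong\Z_{d_3}^2$, we have $Z=P'$. So $z$ both centralizes and inverts $Z$, and $Z=1$.
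\end{proof}

\section{The case where the degree is 9 or 77}\label{exc}

\begin{lemma}\label{examples}
There are $(d-3)$-spin curves of degrees $d=9$ and $d=77$ with $|\Aut(X,L)|=648$ and $39732$, respectively. In both cases $h^0(L^{r/2})$ is even.
\end{lemma}

\begin{proof}
For a prime $p>5$, the modular curve $X(p)$ has a $PSL_2(p)$-invariant line bundle $\lambda$ of degree $(p^2-1)/24$ with $\lambda^{2p-12}\cong K_{X(p)}$; see \cite{ar} and \cite[Theorem 2.4]{dol}. For $p=43$ the degree is $77$, the exponent is $74$, and $|PSL_2(43)|=39732>6\cdot77^2$.

For $d=9$, let $E=\C/\Z[\omega]$ with $\omega=e^{2\pi i/3}$, and let $T\subset E$ be the kernel of $(1-\omega)^3$. Then $|T|=27$ and $9T=0$. The group $T\rtimes\Z_6$ acts on $E$ with signature $(2,3,6)$, and $S_4$ acts on $\PP^1$ with signature $(2,3,4)$. The largest common quotient of these two marked groups is $S_3$. So the image $G$ of $\Gamma$ in their product has order $162\cdot24/6=648$. It acts on a curve $X$ with signature $(2,3,12)$, and there are equivariant maps $X\to E$ and $X\to\PP^1$ of degrees $4$ and $27$. They are ramified, with indices $2$ and $3$, exactly on the orbit $V$ of length $54$.

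Let $A_1$ be the pull-back of the divisor $9[0]$ of $E$, and $A_2$ the pull-back of a point of $\PP^1$. Their classes are $G$-invariant, of degrees $36$ and $27$. The Hurwitz formula for the two maps gives $K_X\sim V\sim2V-2A_2$, so $V\sim2A_2$. The divisor $T$ is equivalent to $27[0]$, so $2V\sim3A_1$. Hence $L=\OO(A_1-A_2)$ is invariant of degree $9$, and $L^6\cong\OO(4V-3V)\cong K_X$.

In both examples, Theorem \ref{list} shows that the group found is all of $\Aut(X,L)$ and that $\kappa$ is even. Lemma \ref{kappa}(2) gives the parity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor1}]
Part (1) follows from Theorems \ref{list} and \ref{eq}, since $(F_d,\OO(1))$ and $(Y_d,L_d)$ admit groups of order $6d^2$. The upper bounds in part (2) follow from Theorem \ref{list}. They are attained by the Klein quartic, the Wiman sextic and the curves of Lemma \ref{examples}. If $h^0(L)$ is odd, then $\kappa$ is odd, so cases (c) and (d) of Theorem \ref{list} do not occur. For a plane curve $h^0(\OO(1))=3$, and $Y_d$ is not plane.
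\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The $r$-th roots of the canonical bundle correspond bijectively to the topological $r$-spin structures on the underlying surface. The group $\Pi_d$ fixes the structure $\phi_d$ defined by $\OO(1)$; see \cite{sal}. By Kerckhoff's theorem \cite{ker}, a finite subgroup of $\Pi_d$ is realized by automorphisms of a Riemann surface $X$. It therefore lies in $\Aut(X,L)$, where $L$ corresponds to $\phi_d$.

For odd $d$, the parity of $h^0(L^{r/2})$ depends only on the topological structure. For $\phi_d$ it is the parity of $h^0(\PP^2,\OO(r/2))=(d^2-1)/8$. For $d=77$ this number is $741$, so case (d) of Theorem \ref{list} is excluded by Lemma \ref{kappa}(2). This gives the upper bounds.

Since $PGL_3(\C)$ is connected, the automorphisms of a plane curve belong to $\Pi_d$. So the bounds are attained for $d\neq9$. The structure $\phi_9$ is even. The mapping class group is transitive on the $6$-spin structures of given parity \cite[Section 3.3]{jar}, and $\Pi_9$ is the whole stabilizer of $\phi_9$ by \cite{sal,cs}. Hence $\Pi_9$ contains a conjugate of the group of order $648$ of Lemma \ref{examples}.
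\end{proof}

\end{document}
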